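\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\Out}{\mathbb O}
\newcommand{\val}{\operatorname{val}}

\title{Optimal strategies with one-player memory\\ in perfect-information games with global preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to play optimally in zero-sum perfect-information
games on finite arenas. Suppose that a fixed finite automaton reading the
rewards is a sufficient memory for Max in her one-player games, and that
another one is sufficient for Min in his. It was known that the product of the
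two automata suffices in two-player games. We prove that in deterministic
games, for every preference relation, each player needs only his or her own
automaton. This bound is exact. For stochastic games we obtain the same
conclusion for $\omega$-regular payoffs, and for arbitrary preferences when the
additional memory of the opponent is acyclic. The $\omega$-regular case proves
a conjecture of Vandenhove for finite arenas.
\end{abstract}

\section{Introduction}

The memory required by optimal strategies is usually much easier to determine
in one-player games than in two-player games. Gimbert and Zielonka showed that
sometimes the first question settles the second: if both players have optimal
deterministic stationary strategies in their one-player games, then they have
them in all games. This holds for arbitrary preferences, in deterministic
games~\cite{GZ05} and in stochastic games~\cite{GZ16}.

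The theorem was later extended to finite memory, first for deterministic
games~\cite{BLORV} and then for stochastic games~\cite{BORV}. If an automaton
$\M$ suffices for Max and an automaton $\N$ suffices for Min in one-player
games, then $\M\times\N$ suffices for both in two-player games.
Kozachinskiy~\cite{Koz22} allowed the memory to grow sublinearly with the size
of a deterministic arena.

In all these results each player pays for the memory of the opponent. In
particular they give no stationary strategy to Max once Min needs to remember
something. Vandenhove~\cite[Conjecture~9.1.2]{Van} conjectured that for
$\omega$-regular objectives the memory of one player carries over on its own.
For deterministic games and a one-state memory this was proved by Casares and
Ohlmann~\cite{CO24}, after the B\"uchi case~\cite{BCRV}. The question for
larger memories is left open in~\cite{CO25}.

We show that in deterministic games the product is never needed: Max can play
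with $\M$ and Min with $\N$, whatever the preference relation. Thus, in the
theorem of Gimbert and Zielonka, Max keeps her stationary strategies if Min is
allowed an arbitrary fixed finite memory. For stochastic games we prove the
same for regular payoffs, and for all preferences under a condition on the
memory of Min which holds in the situation of~\cite{GZ16}. We do not know
whether this last condition can be dropped.

The proof takes an optimal finite-memory strategy and merges its states two at
a time. Merging is related to the $\varepsilon$-completions
of~\cite{Ohl,CO24}. The order on continuations which guides it goes back to the
monotony property of~\cite{GZ05}, and our manipulations of cyclic words go back
to Colcombet and Niwi\'nski~\cite{CN}. The main new ingredient is a lemma on
words and finite automata, Lemma~\ref{lem:alt}.

\section{Games, preferences and memories}

\subsection{Arenas and outcomes}

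Fix a set $R$ of rewards. An \emph{arena} has a finite set of states. Each
state is controlled by Max or by Min and has a finite nonempty set of actions.
An action is a finitely supported probability distribution over pairs (reward,
next state), and the pairs in its support are its \emph{transitions}. Unlike
\cite{GZ16}, we allow two transitions of an action to differ only by their
rewards. An arena is \emph{deterministic} if each action has one transition. It
is a \emph{one-player arena} of a player if each state of the opponent has one
action, and a \emph{chain} if every state has one action.

A \emph{strategy} of a player maps each history ending in one of that player's
states to a distribution over the actions of this state. It is
\emph{deterministic} if these distributions are Dirac measures, and
\emph{stationary} if they depend only on the last state. The \emph{outcome}
$\Out(s,\sigma,\tau)$ is the law of the sequence of rewards when the play
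starts at $s$, Max uses $\sigma$ and Min uses $\tau$.

As in~\cite{GZ16} there are two settings. In the \emph{stochastic setting} all
arenas and strategies are allowed. In the \emph{deterministic setting} only
deterministic arenas and strategies are allowed, and outcomes are identified
with elements of $R^\omega$.

\subsection{Preferences and optimal strategies}

A \emph{preference relation} is a reflexive and transitive relation $\preceq$
on outcomes. It need not be total. A pair $(\sigma^\sharp,\tau^\sharp)$ is
\emph{optimal from} a set of states $I$ if, for all $s\in I$ and all
$\sigma,\tau$,
\[
\Out(s,\sigma,\tau^\sharp)\preceq\Out(s,\sigma^\sharp,\tau^\sharp)
\preceq\Out(s,\sigma^\sharp,\tau).
\]
It is \emph{optimal} if it is optimal from the set of all states. If
$(\sigma_1,\tau_1)$ and $(\sigma_2,\tau_2)$ are optimal from $I$, then so is
$(\sigma_1,\tau_2)$. A strategy is optimal if it belongs to an optimal pair.

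\subsection{Memories}

A \emph{memory} $\M$ is a finite deterministic automaton over $R$, with initial
state $m_0$. We write $m\cdot u$ for the state reached from $m$ on the word
$u$. A \emph{randomized $\M$-strategy} depends only on the current state of the
arena and on $m_0\cdot u$, where $u$ is the word of rewards seen so far. An
\emph{$\M$-strategy} is such a strategy which is deterministic. When $\M$ has
one state, the $\M$-strategies are the deterministic stationary strategies.

We say that $\M$ \emph{suffices} for a player in a class of arenas if this
player has an optimal $\M$-strategy in each arena of the class.

A memory $\cL$ is \emph{acyclic over} $\M$ if no two distinct accessible states
of $\M\times\cL$ with the same first component are accessible from each other.
Every memory is acyclic over itself. A memory which never returns to a state
that it has left is acyclic over every $\M$. An instance is the memory of the
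set of rewards seen so far, when $R$ is finite.

\section{Examples}

\begin{example}[Regular payoffs]\label{ex:reg}
Let $R$ be finite and let $\D$ be a finite deterministic automaton over $R$.
Let $\Phi$ assign a real number to each set of states of $\D$. The payoff
$\varphi(r_1r_2\cdots)$ is the value of $\Phi$ on the set of states that $\D$
visits infinitely often, and outcomes are compared by the expectation of
$\varphi$. We call such a payoff \emph{regular}. The indicator of an
$\omega$-regular set is regular.
\end{example}

\begin{example}[Discounted sum with a tie-break]\label{ex:bb}
A reward consists of a real weight and a letter $b$ or $c$. Sequences are
compared by the discounted sum of their weights, for a fixed discount factor.
Ties are broken in favour of sequences with finitely many factors $bb$.
\end{example}

\begin{example}[Free group]\label{ex:free}
The rewards are $1,a,a^{-1},b,b^{-1}$ in the free group on $a,b$. Max wins if
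the partial products take infinitely many values. This is a variant of an
example of Kozachinskiy~\cite{Koz24}.
\end{example}

\section{From one-player to two-player games without the product}

\subsection{The theorems}

\begin{theorem}[Deterministic games]\label{th:det}
Consider the deterministic setting, with any preference relation. Assume that
$\M$ suffices for Max in her one-player arenas and that $\N$ suffices for Min
in his. Then every arena has an optimal pair made of an $\M$-strategy of Max
and an $\N$-strategy of Min.
\end{theorem}

One-player arenas are arenas, so the conclusion cannot be improved: under this
hypothesis, exactly the same memories suffice for a player in one-player and in
two-player games.

\begin{theorem}[Stochastic games]\label{th:sto}
Consider the stochastic setting. Assume that $\M$ suffices for Max in her
one-player arenas and that $\N$ suffices for Min in his. Assume also one of the
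following.
\begin{enumerate}
\item[(a)] The preference relation is given by a regular payoff.
\item[(b)] There is a memory $\cL$, acyclic over $\M$, such that Min has an
optimal randomized $\cL$-strategy in each of his one-player arenas.
\end{enumerate}
Then $\M$ suffices for Max in all arenas.
\end{theorem}

The preference relation in (b) is arbitrary. With $\M=\N=\cL$ we recover the
theorem of~\cite{BORV}. With one-state memories we recover that of~\cite{GZ16}
for the class of all perfect-information games. Condition (b) also holds,
whatever $\N$ is, if Min can replace memory by randomization in his one-player
games.

\begin{corollary}\label{cor:reg}
Let Max maximize the probability of an $\omega$-regular set. In either setting,
a memory which suffices for Max in her one-player arenas suffices for her in
all arenas.
\end{corollary}

\begin{proof}
Parity games, deterministic or stochastic, have optimal deterministic
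stationary strategies~\cite{CJH}. Hence a deterministic parity automaton for
the set can serve as $\N$. Apply Theorem~\ref{th:det} or
Theorem~\ref{th:sto}(a).
\end{proof}

The deterministic case of the corollary is Vandenhove's conjecture for finite
arenas.

\subsection{Examples revisited}

We take Examples~\ref{ex:bb} and~\ref{ex:free} in the deterministic setting.

In a one-player arena of Example~\ref{ex:bb}, the plays with optimal discounted
sum are the plays of a subarena, so only the tie-break matters. For Min it is
enough to remember the last letter. He does need memory, as two loops $bc$ and
$cb$ of weight $0$ show. Max needs none. Indeed, among the accessible cycles
whose repetition avoids $bb$, a shortest one is simple. Otherwise it splits
into two cycles which both begin and end with $b$, and then it contains $bb$.
Theorem~\ref{th:det} gives stationary strategies to Max in all arenas, where
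\cite{BLORV} gives two memory states.

Example~\ref{ex:free} shows that $\N$ cannot be allowed to depend on the arena.
If Max can win a one-player game, then a simple cycle with a nontrivial product
is accessible, and she wins by repeating it. If Min can win a one-player game,
then a cycle with a trivial product is accessible, and he can repeat it with
finite memory. Now let Max choose at a single state, with reward $1$, between
two states of Min which both lead back to her. At the first one Min picks $a$
or $a^{-1}$, and at the second one $b$ or $b^{-1}$. Max wins by alternating,
and she loses with each of her stationary strategies.

\section{Merging two states of a strategy}\label{sec:merge}

This section applies to both settings. We assume only that $\M$ suffices for
Max and $\N$ for Min in one-player arenas.

\subsection{The symmetric theorem}

We start from the result of~\cite{BLORV,BORV}. As our conventions differ
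slightly, we recall its proof, which is the splitting argument of~\cite{GZ16}.

An arena with a set $I$ of initial states is \emph{typed} by a memory if its
states carry memory states, called types, as follows. The states of $I$ carry
the initial memory state, and a transition with reward $r$ leads from type $k$
to type $k\cdot r$. The product of an arena with a memory is typed. Its
deterministic stationary strategies are the strategies with that memory in the
original arena.

\begin{proposition}\label{prop:sym}
Every arena has an optimal pair of $(\M\times\N)$-strategies.
\end{proposition}

\begin{proof}
We show that an arena typed by $\M\times\N$ has a deterministic stationary pair
which is optimal from $I$. We use induction on the number of actions. For
one-player arenas this is the hypothesis. Otherwise let $o$ be a state of Max
with several actions. For each action $a$ of $o$, induction gives a pair
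$(\sigma_a,\tau_a)$ in the subarena which keeps only $a$ at $o$.

Replace every state $s\ne o$ by copies $(s,a)$, which record the last action
$a$ played at $o$, and force Min to follow $\tau_a$ in copy $a$. This is a
one-player arena of Max, and it is typed if all copies of states of $I$ are
initial. Let $\eta$ be a deterministic stationary strategy which is optimal
from these states, and let $b=\eta(o)$. In the original arena let $\tau$ follow
$\tau_b$ until the first visit of $o$, and afterwards follow $\tau_a$, where
$a$ is the last action played at $o$.

For $s\in I$ and any $\sigma$, the outcome $\Out(s,\sigma,\tau)$ is at most the
outcome of $\eta$ from $(s,b)$. Since $\eta$ stays in copy $b$, the latter is
at most $\Out(s,\sigma_b,\tau_b)=\Out(s,\sigma_b,\tau)$. Moreover $\tau_b$ is a
best response to $\sigma_b$. Thus $(\sigma_b,\tau)$ is optimal from $I$.
Symmetrically there is an optimal pair whose second strategy is deterministic
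and stationary, and we combine the two pairs.
\end{proof}

\subsection{Plans}

Fix an arena. Let $G$ be its product with $\M$, and let $I$ be the set of
states of the form $(s,m_0)$. We look for a deterministic stationary strategy
of Max in $G$ which is optimal from $I$. Proposition~\ref{prop:sym} gives a
pair $(\sigma^\sharp,\tau^\sharp)$ of deterministic finite-memory strategies
which is optimal from $I$. Put $\val(s)=\Out(s,\sigma^\sharp,\tau^\sharp)$.

A \emph{plan} is a one-player arena $H$ of Min with the following structure.
Each state of $H$ lies over a state of $G$, and each $s\in I$ has a
distinguished state $\hat s$ over it. A state over $s$ has a copy of every
action of $s$ if Min controls $s$, and a copy of one action of $s$ otherwise.
In a copy of an action, each transition $(r,t)$ becomes one transition $(r,t')$
of the same probability, with $t'$ over $t$. A plan describes a deterministic
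finite-memory strategy $\sigma_H$ of Max, and its outcomes from $\hat s$ are
the outcomes $\Out(s,\sigma_H,\tau)$.

A plan is \emph{good} if, for each $s\in I$, all its outcomes from $\hat s$ are
$\succeq\val(s)$. In this case $(\sigma_H,\tau^\sharp)$ is optimal from $I$.
The strategy $\sigma^\sharp$ gives a good plan. Let $H$ be a good plan with the
fewest states. If no two of its states lie over the same state of $G$, then
$\sigma_H$ can be taken stationary and we are done. So we suppose from now on
that
\begin{center}
two distinct states $p,q$ of $H$ lie over the same state of $G$,
\end{center}
and we look for a contradiction.

Let $H^p$ be the plan obtained by replacing the actions of $q$ by those of $p$.
Define $H^q$ symmetrically. In either plan $p$ and $q$ can be identified
without changing the strategy described. By minimality,
\begin{equation}\label{eq:notgood}
\text{neither $H^p$ nor $H^q$ is good.}
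\end{equation}

Let $m$ be the common type of $p$ and $q$. Call a word $u$ \emph{admissible} if
$m_0\cdot u=m$, and an \emph{$m$-loop} if $m\cdot u=m$. Paths from a state
$\hat s$ to $\{p,q\}$ carry admissible words. Paths which begin and end in
$\{p,q\}$ carry $m$-loops.

\subsection{Contexts}

An outcome is \emph{rational} if it is an outcome of a chain. A \emph{chain
with holes} is a chain with an initial state and some states, the holes, at
which it is interrupted. We write $Y[\alpha_1,\dots,\alpha_j]$ for the outcome
of $Y$ when the play continues according to $\alpha_i$ from the $i$-th hole,
and $Y[\alpha]$ when all holes are filled with $\alpha$.

A \emph{context} is a chain with one hole in which all paths from the initial
state to the hole carry admissible words. We write $\alpha\sqsubseteq\beta$ if
$K[\alpha]\preceq K[\beta]$ for every context $K$. This is a preorder, and
$\sqsubset$ and $\equiv$ denote its strict part and its equivalence.

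\begin{lemma}\label{lem:mono}
Let $\alpha_i\sqsubseteq\beta_i$ be rational outcomes, $1\le i\le j$. If the
paths to the holes of $Y$ carry admissible words, then
$Y[\alpha_1,\dots,\alpha_j]\preceq Y[\beta_1,\dots,\beta_j]$. If they carry
$m$-loops, then $Y[\alpha_1,\dots,\alpha_j]\sqsubseteq Y[\beta_1,\dots,\beta_j]$.
\end{lemma}

\begin{proof}
Change one hole at a time. Once the other holes are filled, $Y$ is a context in
the first case. In the second case, $Y$ preceded by any context is a context.
\end{proof}

The next two lemmas express the hypotheses on Max and on Min in terms of
$\sqsubseteq$.

\begin{lemma}\label{lem:max}
Consider a one-player arena of Max and a set $X$ which contains all its states
with several actions. Assume that all paths between states of $X$ carry
$m$-loops. Then Max has a deterministic stationary strategy whose outcome from
each state of $X$ is $\sqsupseteq$ every outcome from this state. In particular
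$\sqsubseteq$ is total on rational outcomes.
\end{lemma}

\begin{proof}
Suppose that each of the finitely many deterministic stationary strategies
$\sigma$ fails, at a state $s_\sigma\in X$ and in a context $K_\sigma$. Add all
these contexts to the arena, with the hole of $K_\sigma$ placed at $s_\sigma$.
Take an optimal $\M$-strategy in the resulting arena. In a play from the
initial state of any of the contexts, the memory equals $m$ at every visit of
$X$. So in all these plays the strategy acts as one deterministic stationary
strategy $\sigma$. Its optimality from the initial state of $K_\sigma$
contradicts the choice of $K_\sigma$.

For the last claim, let $X$ be a single state which offers the choice between
two chains.
\end{proof}

\begin{lemma}\label{lem:min}
Let $s$ be a state of a one-player arena of Min and let $\beta$ be rational.
Assume that some outcome $\gamma$ from $s$ does not satisfy
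$\beta\sqsubseteq\gamma$. Then there are an admissible word $u$ and an
$\N$-strategy whose outcome from $s$ is $\sqsubset\beta$ when its memory is
started in the state reached on $u$. Under condition (b) of
Theorem~\ref{th:sto}, the same holds with a randomized $\cL$-strategy.
\end{lemma}

\begin{proof}
Take a context $K$ with $K[\beta]\not\preceq K[\gamma]$. Add it to the arena
with its hole at $s$, and take an optimal $\N$-strategy. Its outcome from the
initial state of $K$ is $Y[\alpha_1,\dots,\alpha_j]\preceq K[\gamma]$. Here
$Y=K\times\N$ has one hole for each memory state in which the hole of $K$ can
be reached, and $\alpha_i$ is the outcome from $s$ with the corresponding
memory state. If $\beta\sqsubseteq\alpha_i$ for all $i$, Lemma~\ref{lem:mono}
gives $K[\beta]=Y[\beta]\preceq K[\gamma]$, a contradiction. So some $\alpha_i$
is $\sqsubset\beta$, by totality. The proof for $\cL$ is the same.
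\end{proof}

Consider the outcomes of $H$ from $p$ under $\N$-strategies started in
arbitrary memory states. They are rational and finitely many. Let $v_p$ be a
least one for $\sqsubseteq$. By Lemma~\ref{lem:min}, $v_p$ is $\sqsubseteq$
every outcome of $H$ from $p$. Define $v_q$ in the same way. We may assume that
$v_q\sqsubseteq v_p$, and we put $v=v_p$.

\subsection{Excursions}

A \emph{$p$-excursion} is a chain with holes which plays for Min in $H$ from
$p$ and may stop at $q$. Precisely, its states are labelled by states of $H$,
the initial one by $p$ and the holes by $q$. The action of each state other
than a hole projects to an action of its label, or, in the stochastic setting,
to a convex combination of such actions.

If we fill the holes with an outcome of $H$ from $q$, we get an outcome of $H$
from $p$. (The strategy of Min is obtained by conditioning the next action on
the history in $H$.) Hence every $p$-excursion $x$ satisfies
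\begin{equation}\label{eq:exc}
x[v_q]\sqsupseteq v_p .
\end{equation}
The paths to its holes carry $m$-loops. We write $x^\omega$ for the rational
outcome obtained by restarting $x$ at each hole.

A \emph{$p$-system} is a chain $Z$ with some marked states such that $Z$,
started at a marked state and interrupted at the next visit of a marked state,
is a $p$-excursion. We write $Z(\zeta)$ for its outcome from $\zeta$. A
finite-memory strategy of Min in $H^p$ yields a $p$-system, in which the copies
of $q$ are marked. We define $q$-excursions and $q$-systems symmetrically.

\begin{proposition}\label{prop:tie}
We have $v_p\equiv v_q$. Moreover there are a $p$-system and a $q$-system, each
with a marked state whose outcome is $\sqsubset v$.
\end{proposition}

\begin{proof}
In $H^p$ the states $p$ and $q$ have the same outcomes. Suppose that all of
them are $\sqsupseteq v$. The outcome from $\hat s$ of an optimal $\N$-strategy
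in $H^p$ has the form $Y[\alpha_1,\dots,\alpha_j]$, where $Y$ is the play until
the first visit of $\{p,q\}$ and $\alpha_i\sqsupseteq v$. Replace each
$\alpha_i$ by $v_p$ or $v_q$, according to the state reached. The result is an
outcome of $H$ from $\hat s$, hence $\succeq\val(s)$. By Lemma~\ref{lem:mono}
it is $\preceq Y[\alpha_1,\dots,\alpha_j]$. So $H^p$ is good, contrary
to~\eqref{eq:notgood}.

Therefore Lemma~\ref{lem:min} applies to $H^p$, the state $q$ and $\beta=v$. It
gives a $p$-system $Z$ with a marked state whose outcome is $\sqsubset v$. The
same argument for $H^q$ gives the $q$-system.

Suppose now that $v_q\sqsubset v$. At each marked state of $Z$, give Max the
option to quit and continue with $v_q$. Let $\sigma$ be the strategy of
Lemma~\ref{lem:max}, with $X$ the set of marked states. From any marked state
Max can play one excursion and then quit. By~\eqref{eq:exc} this gives an
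outcome $\sqsupseteq v$, so the outcome of $\sigma$ from this state is
$\sqsupseteq v$ too. As $v_q\sqsubset v$, it follows that $\sigma$ quits
nowhere. Then $Z(\zeta)\sqsupseteq v$ for all marked $\zeta$, a contradiction.
\end{proof}

By Proposition~\ref{prop:tie}, \eqref{eq:exc} and its analogue for $q$,
\begin{equation}\label{eq:tie}
x[v]\sqsupseteq v\quad\text{for every $p$-excursion and every $q$-excursion $x$.}
\end{equation}
It remains to contradict Proposition~\ref{prop:tie}. Here the two settings
part.

\section{Deterministic games -- the proof}

The two systems give two families of cycles, each of which Min can combine to
his advantage. We have to show that he can still do so when the two families
are forced to alternate.

\subsection{The alternation lemma}

Let $U=\{x_1,\dots,x_k\}$ and $V=\{y_1,\dots,y_l\}$ be disjoint alphabets, and
let $\Sigma=U\cup V$ act on the right on a finite set. We write $\bar t$ for
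the action of a word $t$, and $\hat t$ for the idempotent power of $\bar t$.
The \emph{rank} of $t$ is the size of the image of $\bar t$.

\begin{lemma}\label{lem:alt}
Let $\Sigma^+$ be partitioned into two sets $P$ and $B$ such that
\begin{enumerate}
\item[(i)] $st\in B$ iff $ts\in B$, and $t^n\in B$ iff $t\in B$, for $n\geq1$;
\item[(ii)] if $s,t\in B$ then $st\in B$;
\item[(iii)] if $s,t\in P$ and $\bar s\bar s=\bar s\bar t=\bar s$, then $st\in P$;
\item[(iv)] $x_1\cdots x_k\in B$ and $y_1\cdots y_l\in B$.
\end{enumerate}
Then $B$ contains a word of $(UV)^+$.
\end{lemma}

\begin{proof}
Suppose that $(UV)^+\subseteq P$. By (i) and (ii), $B$ is closed under
insertion: if $st\in B$ and $c\in B$, with $s,t\in\Sigma^*$, then $sct\in B$.

\paragraph{Two consequences of insertion.}
First, every word is a prefix of a word of $B$. Indeed, by (i) and (iv) each
letter $z$ begins a word $zz'\in B$, and if $tt'\in B$ then $tzz't'\in B$.
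Second,
\begin{equation}\label{eq:glue}
\text{if $s,t\in P$ and $\hat s\hat t=\hat s$, then $st\in P$.}
\end{equation}
Indeed, if $st\in B$, then inserting $st$ repeatedly in the middle gives
$s^nt^n\in B$ for all $n$. This contradicts (iii) when $s^n$ and $t^n$ act as
idempotents.

\paragraph{Choice of two words.}
Let $h$ have minimal rank in $(UV)^+$. Let $e$ have minimal rank in
$P\cap h\Sigma^*h$, a set which contains $hh$. Both sets are closed under
powers, so we may choose $h$, and then $e$, with idempotent actions. Note that
$\bar e\bar h=\bar e$. We claim that
\begin{equation}\label{eq:idem}
\hat g=\bar h\ \text{ for } g\in(UV)^+\cap h\Sigma^*h,\qquad
\hat g=\bar e\ \text{ for } g\in P\cap e\Sigma^*e .
\end{equation}
Take the first case. The image of $\hat g$ is contained in that of $\bar h$,
and the two are equal by minimality. So $\hat g$ is the identity on the image
of $\bar h$, whence $\hat g=\bar h\hat g=\bar h$. The second case is the same,
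since $e\Sigma^*e\subseteq h\Sigma^*h$.

By \eqref{eq:glue} and \eqref{eq:idem}, the set $P\cap e\Sigma^*e$ is closed
under products.

\paragraph{Inserting one letter.}
Let $s,t\in\Sigma^*$ with $este\in B$. We claim that $esxte\in B$ for some
$x\in U$. Otherwise the product $(esx_1te)\cdots(esx_kte)$ is in $P$. But it is
a cyclic shift of
\[
x_1(tees)\,x_2(tees)\cdots x_k(tees).
\]
This word is in $B$, being obtained from $x_1\cdots x_k$ by insertions of
$tees\in B$. This proves the claim. In the same way $esyte\in B$ for some
$y\in V$.

\paragraph{Conclusion.}
Choose $w\in\Sigma^*$ with $heehw\in B$. Then $ehwhe\in B$. By the previous
step we can insert a letter of $V$ after each letter of $w$ that is in $U$, and
a letter of $U$ before each letter of $w$ that is in $V$, one at a time and
staying in $B$. We obtain $ege\in B$ with $g=hw'h$ and $w'\in(UV)^*$. Hence
$eeg\in B$. On the other hand $ee\in P$, $g\in(UV)^+\subseteq P$, and
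$\bar e\hat g=\bar e\bar h=\bar e$ by \eqref{eq:idem}. So $eeg\in P$ by
\eqref{eq:glue}, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:det}}

In the deterministic setting an excursion carries a nonempty finite word if it
reaches a hole, and an infinite word otherwise. By \eqref{eq:tie} and
Lemma~\ref{lem:mono}, every product $t$ of finite excursions satisfies
\begin{equation}\label{eq:prefix}
\alpha\sqsupseteq v\ \Longrightarrow\ t\alpha\sqsupseteq v
\qquad\text{for rational $\alpha$.}
\end{equation}
Take the $p$-system of Proposition~\ref{prop:tie} and its run with outcome
$\sqsubset v$. An infinite excursion has outcome $\sqsupseteq v$ by
\eqref{eq:tie}, so by \eqref{eq:prefix} this run contains none. Its outcome is
therefore $t(x_1\cdots x_k)^\omega$, where $t$ is a product of $p$-excursions
and each $x_i$ labels a path of $H$ from $p$ to $q$. By \eqref{eq:prefix}
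again, $(x_1\cdots x_k)^\omega\sqsubset v$. Likewise
$(y_1\cdots y_l)^\omega\sqsubset v$, where each $y_j$ labels a path from $q$ to
$p$.

Regard the $x_i$ and $y_j$ as the letters of $U$ and $V$, acting on the states
of $\N$. Let $B$ be the set of words $t$ with $t^\omega\sqsubset v$, and $P$
the set of those with $t^\omega\sqsupseteq v$. We check the hypotheses of
Lemma~\ref{lem:alt}. We have just seen (iv).

Condition (i) follows from $(t^n)^\omega=t^\omega$, from
$(ts)^\omega=t(st)^\omega$ and from \eqref{eq:prefix}.

For (ii), apply Lemma~\ref{lem:max} to a state of Max with two loops $s$ and
$t$. It gives $(st)^\omega\sqsubseteq s^\omega$ or
$(st)^\omega\sqsubseteq t^\omega$.

For (iii), consider a path labelled $st$ which leads to a state of Min with two
loops $s$ and $t$. If $(st)^\omega\sqsubset v$, then by Lemma~\ref{lem:min}
some $\N$-strategy, started in some memory state $n$, has an outcome
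$\sqsubset v$. After the initial path the memory is $n\bar s\bar t=n\bar s$,
and both loops fix this state. So the outcome is $st\,s^\omega$ or
$st\,t^\omega$. Both are $\sqsupseteq v$ by \eqref{eq:prefix}, a contradiction.

Lemma~\ref{lem:alt} now gives $t\in(UV)^+$ with $t^\omega\sqsubset v$. But
$t^\omega$ is an outcome of $H$ from $p$, so $t^\omega\sqsupseteq v$. This is
the contradiction we were looking for, and Max has an optimal $\M$-strategy.
Reversing $\preceq$ and exchanging the players, we get an optimal $\N$-strategy
for Min. The two strategies form an optimal pair. \qed

\section{Stochastic games -- the proof}

We shall prove, under each of the conditions (a) and (b), that
\begin{equation}\label{eq:single}
\text{some $p$-excursion $x$ satisfies $x^\omega\sqsubset v$.}
\end{equation}
The roles of $p$ and $q$ are now symmetric, so some $q$-excursion $y$ then
satisfies $y^\omega\sqsubset v$. This is enough. Indeed, apply
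Lemma~\ref{lem:max} to a state where Max chooses between $x$ and $y$ and to
which all holes return. The outcome of playing $x$ and $y$ alternately is
$\sqsubseteq x^\omega$ or $\sqsubseteq y^\omega$, hence $\sqsubset v$. But it
is an outcome of $H$ from $p$, a contradiction. Thus Theorem~\ref{th:sto}
follows from \eqref{eq:single}.

\subsection{Acyclic memory}

Assume (b). In the proof of Proposition~\ref{prop:tie}, use the version of
Lemma~\ref{lem:min} for $\cL$. The marked states of the resulting $p$-system
$Z$ are pairs $(q,\ell)$ such that $(m,\ell)$ is accessible in $\M\times\cL$.
Paths between them carry $m$-loops, so no two of them are accessible from each
other. Hence there is a marked state $\zeta$ with $Z(\zeta)\sqsubset v$ such
that $Z(\zeta')\sqsupseteq v$ for every other marked state $\zeta'$ accessible
from $\zeta$.

Let $x$ be the excursion of $Z$ from $\zeta$, with the hole $\zeta$ kept and
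the other holes filled with $v_q$. It is a $p$-excursion. The outcome
$x^\omega$ is obtained from $Z(\zeta)$ by replacing the continuations
$Z(\zeta')$ with $v_q$. As $v_q\equiv v$, Lemma~\ref{lem:mono} gives
$x^\omega\sqsubseteq Z(\zeta)\sqsubset v$. This proves \eqref{eq:single}.

\subsection{Regular payoffs}

Assume (a), with the notation of Example~\ref{ex:reg}. Let $F(d,\alpha)$ be the
expected payoff of $\alpha$ when $\D$ is started in state $d$. Let $D_m$ be the
set of states that $\D$ reaches on admissible words. It is stable under
$m$-loops. Admissible words are contexts. Conversely, the expected payoff of
$K[\alpha]$ is a constant plus a nonnegative combination of the numbers
$F(d,\alpha)$, $d\in D_m$. So
\[
\alpha\sqsubseteq\beta\quad\text{iff}\quad
F(d,\alpha)\le F(d,\beta)\text{ for all } d\in D_m .
\]

\paragraph{A submartingale.}
Run a $p$-system $Y$ from a marked state $\zeta$, with $\D$ started in
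$d_0\in D_m$. If the play makes a $j$-th return to the marked states, with $\D$
in state $d_j$, put $W_j=F(d_j,v)$. Otherwise let $W_j$ be the payoff of the
play. By \eqref{eq:tie}, $(W_j)_{j\ge0}$ is a bounded submartingale. Optional
stopping gives the following.
\begin{quote}
$(*)$ If almost every play from $\zeta$ either visits the marked states
finitely often or reaches a marked $\zeta'$ with $Y(\zeta')\sqsupseteq v$, then
$Y(\zeta)\sqsupseteq v$.
\end{quote}
Call a $p$-system \emph{bad} if it is strongly connected and the outcome of
some marked state is $\sqsubset v$. By $(*)$ this then holds for all its marked
states. Also by $(*)$, some bottom strongly connected component of the
$p$-system of Proposition~\ref{prop:tie} is bad. Call this component $Z$.

Let $x$ be the $p$-excursion which picks a marked state of $Z$ uniformly at
random and plays the excursion of $Z$ from this state. It stops almost surely.
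Let $E$ be the set of words carried by its paths to the holes. We show that
$x^\omega\sqsubset v$.

\paragraph{A word which determines the payoff.}
Consider the graph on the states of $\D$ with edges $d\to d\cdot u$ for
$u\in E$, and call its bottom strongly connected components \emph{classes}. For
a class $C$, let $D(C)$ be the set of states that $\D$ visits while reading a
word of $E$ from a state of $C$. Put $\Phi_C=\Phi(D(C))$.

There is a product $w$ of words of $E$ such that $\D$, reading $w$ from any
state, enters a class $C$ at the end of a factor and then visits all of $D(C)$.
To build $w$, treat the starting states one after another and extend the word
each time. Suppose that an infinite product of words of $E$ contains the
factors of $w$ consecutively infinitely often. Then, from any state, it leads
to a class $C$ and has payoff $\Phi_C$. In particular
\begin{equation}\label{eq:class}
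F(d,x^\omega)=\Phi_C\quad\text{for } d\in C .
\end{equation}

\paragraph{A bad system containing this word.}
We claim that for all $u_1,\dots,u_n\in E$ there is a bad system $Y$, whose
excursions carry only words of $E$, in which $u_1,\dots,u_n$ label consecutive
excursions. For $n=1$ take $Z$.

Suppose that $Y$ works for $u_2,\dots,u_n$, starting from a marked state
$\zeta$. Let $u_1$ label an excursion of $Z$ which ends in $\zeta'$. Take
disjoint copies of $Y$ and $Z$, identify $\zeta$ with $\zeta'$, and let Max
choose at this state between the two actions. From this state her two
deterministic stationary strategies have outcomes $Y(\zeta)$ and $Z(\zeta')$,
both $\sqsubset v$. By Lemma~\ref{lem:max}, tossing a fair coin at each visit
also gives an outcome $\sqsubset v$. The resulting chain is a bad system which
works for $u_1,\dots,u_n$.

\paragraph{Conclusion.}
Let $Y$ be given by the claim for the factors of $w$. Choose a marked state
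$\zeta$ and $d_0\in D_m$ with $F(d_0,Y(\zeta))<F(d_0,v)$. Almost surely the
play of $Y$ contains the factors of $w$ consecutively infinitely often. So the
states $d_j$ end up in a class $C$, and the payoff is $\Phi_C$.

Suppose that $F(d,v)\le\Phi_C$ for all classes $C$ and all $d\in C\cap D_m$.
Then $\limsup_jW_j$ is almost surely at most the payoff, and
\[
F(d_0,v)=W_0\le\mathbb E\bigl[\limsup\nolimits_j W_j\bigr]\le F(d_0,Y(\zeta)),
\]
which is false. So $\Phi_C<F(d,v)$ for some class $C$ and some
$d\in C\cap D_m$. By \eqref{eq:class} and totality, $x^\omega\sqsubset v$. This
proves \eqref{eq:single} and completes the proof of Theorem~\ref{th:sto}. \qed

\section{Final remarks}

The hypotheses of Theorem~\ref{th:det} leave little room. By
Example~\ref{ex:free}, the memory of Min cannot be allowed to depend on the
arena. If memories may read the transitions instead of the rewards, the number
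of memory states does not carry over to two-player games, even for
$\omega$-regular objectives~\cite{CO25}. And if both players merely have
optimal randomized stationary strategies in their one-player games, infinite
memory may be needed in two-player games~\cite{DM}.

One natural statement remains open, namely Theorem~\ref{th:sto} with neither
(a) nor (b). We have no proof of it and no counterexample.
Section~\ref{sec:merge} holds in that generality, so what is missing is a
substitute for Lemma~\ref{lem:alt}. When excursions are random, they no longer
act on the memory of Min by a single map, and there is no bound on the number
of places where a letter has to be inserted.

\end{document}
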